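\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Trivial centralizer is not a Borel property]{The diffeomorphisms with trivial centralizer do not form a Borel set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} On every closed connected manifold, we show that the $C^1$ diffeomorphisms with trivial centralizer form a complete coanalytic set, and so not a Borel set. This answers a question of Bonatti, Crovisier, and Wilkinson. Two constructions, one from a conjugated flow and one from a grid of sinks, give the same conclusion in the $C^r$ topology for every finite $r$, and in the $C^\infty$ topology when the dimension is at least two.
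\end{abstract}

\maketitle

\section{Introduction}

Smale's twelfth problem \cite{Sma} concerns the diffeomorphisms that have no symmetries beyond the obvious ones. Let $M$ be a closed connected smooth manifold of dimension $d\geq 1$, and let $r$ be a positive integer or $\infty$. With the $C^r$ topology, $\Diff^r(M)$ is a Polish group. Write
\[ Z^r(f)=\{g\in\Diff^r(M): gf=fg\} \]
for the centralizer of $f$ in this group. It is called trivial when it consists of the integer powers of $f$, and $\mathcal T^r(M)$ stands for the set of $f$ for which this happens.

Much is known about the size of $\mathcal T^r(M)$. Kopell \cite{Kop} found an open and dense set inside $\mathcal T^r(S^1)$ for $r\geq 2$. Palis and Yoccoz \cite{PY} obtained generic triviality among $C^\infty$ Axiom A diffeomorphisms with strong transversality. For $r=1$, Bonatti, Crovisier, and Wilkinson \cite{BCW} showed that $\mathcal T^1(M)$ is residual, and with Vago \cite{BCVW} that its complement is dense in some nonempty open set. Bakker and Fisher \cite{BF} then found open subsets of $\mathcal T^1(M)$ on the tori of dimension $2$, $3$, and $4$.

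Each of these results places a large set inside $\mathcal T^r(M)$ or inside its complement. None describes $\mathcal T^r(M)$ itself. Its definition quantifies over all diffeomorphisms $g$, and it is not clear that countably many conditions on $f$ can replace this quantifier. Alongside the question about the interior that was taken up in \cite{BF}, the following was asked in \cite{BCW}.

\begin{que}\label{q.borel} $($Bonatti, Crovisier, and Wilkinson$)$ Is $\mathcal T^1(M)$ a Borel subset of $\Diff^1(M)$?
\end{que}

The analogue in ergodic theory has a negative answer, due to Foreman, Rudolph, and Weiss \cite{FRW}. Among diffeomorphisms, the relations of measurable isomorphism \cite{FW} and of topological conjugacy \cite{FG} are known not to be Borel on suitable manifolds. The symmetries and conjugacies in those works are only measurable or continuous. Differentiable ones are far more constrained, and we know of no earlier answer to Question \ref{q.borel}, or to its $C^r$ version, on any manifold. We answer it in the negative on all of them.

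\begin{thm}\label{t.main} Suppose that $1\leq r<\infty$, or that $r=\infty$ and $d\geq 2$. Then $\mathcal T^r(M)$ is a complete coanalytic subset of $\Diff^r(M)$. In particular, it is neither Borel nor analytic.
\end{thm}

The proof of this Main Theorem rests on the method of Bakker and Fisher. They write $f$ as a topological conjugate of a fixed model whose symmetries form an explicit group. The centralizer of $f$ then consists of those symmetries of the model that remain differentiable after the conjugation. They eliminate the unwanted ones by giving different spectra to different periodic orbits. Their model is a hyperbolic toral automorphism, whose group of symmetries is countable. We use models for which the group is uncountable, and arrange that its differentiable elements detect the infinite branches of a tree.

In Section 2 we attach to each tree a system of linear equations and a sequence $q=(q_n)$ of positive integers. The tree has an infinite branch exactly when the system has a nonzero solution that decays in a certain sense. It also has one exactly when the group
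\[ G(q)=\{t\in\R: \|q_nt\|\to 0\} \]
is larger than $\Z$, where $\|\cdot\|$ is the distance to the nearest integer. Reduction from trees is the standard way to show that a set is not Borel, and is also the route taken in \cite{FRW}. In Section 3 we collect the facts about sinks that make our models rigid.

We then give two approaches to turning a tree into a diffeomorphism. The first, in Section 4, works for finite $r$. We conjugate a fixed flow by a homeomorphism that oscillates near a flat zero. Oscillating conjugacies of this kind were used on the half-line by Sergeraert \cite{Ser} and Eynard \cite{Eyn} to produce flows that are smooth at some times and not at others. Here the set of such times is prescribed exactly.

\begin{thm}\label{t.real} Let $1\leq r<\infty$. For each sequence $q$ of positive integers there is $f_q\in\Diff^r(M)$ and a group isomorphism $G(q)\to Z^r(f_q)$ that sends $1$ to $f_q$. The map $q\mapsto f_q$ is continuous for the product topology on sequences.
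\end{thm}

The second approach, in Section 5, works for $r=\infty$ and $d\geq 2$. We fill a dense part of $M$ with a grid of basins of sinks, no two with the same spectrum. The grid has a row for each unknown of the linear system and a column for each equation.

The Main Theorem is deduced in Section 6. In Section 7 we give two further uses of the first approach: for finite $r$, every nonzero countable torsion-free abelian group is a centralizer, and $C^r$ conjugacy is not a Borel relation, even on the circle. We also explain why a different family of diffeomorphisms is needed for each $r$.

\subsection{Open questions}

Theorem \ref{t.main} leaves out one pair $(M,r)$, and neither approach reaches it.

\begin{que} Is $\mathcal T^\infty(S^1)$ a Borel set?
\end{que}

Both constructions need sinks and flat functions. They therefore say nothing about the following settings.

\begin{que} Is triviality of the centralizer a Borel property in the groups of volume-preserving, of symplectic, or of real analytic diffeomorphisms?
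\end{que}

\section{Trees and Subgroups of the Line}

We translate the existence of a branch first into linear algebra and then into arithmetic. A subset of a Polish space is analytic if it is the projection of a Borel subset of a product with another Polish space, and coanalytic if its complement is analytic. A coanalytic set is complete if every coanalytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not analytic, and hence not Borel.

A tree is a set of finite sequences of nonnegative integers that is closed under taking initial segments. Identifying a tree $T$ with its indicator function $\one_T$ makes the set $\mathrm{Tr}$ of trees a compact metrizable space. A branch of $T$ is an infinite sequence all of whose initial segments lie in $T$. A tree without branches is well-founded.

\begin{thm}\label{t.wf} $($see \cite[Theorem 27.1]{Kec}$)$ The well-founded trees form a complete coanalytic subset of $\mathrm{Tr}$.
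\end{thm}

Let $\mathcal S$ be the set of nonempty finite sequences of nonnegative integers. For $s\in\mathcal S$, let $|s|$ be its length, and let its weight $\wt(s)$ be $|s|$ plus the sum of its terms. Let $s^+$ be obtained from $s$ by adding one to the last term, and $s0$ by appending a zero. Each of these two moves raises the weight by one. Every $s$ is reached from $(0)$ by a unique chain of moves, and only finitely many $s$ have a given weight.

For a tree $T$ and $x\in\R^{\mathcal S}$, put
\[ \ell_s(x)=x_s-x_{s^+}-\one_T(s)\,x_{s0}. \]
We say that $x$ \emph{decays on levels} if, for every $k$ and $\varepsilon>0$, only finitely many $s$ of length $k$ have $|x_s|>\varepsilon$.

\begin{lem}\label{l.tree} Let $T$ be a tree.
\begin{itemize}
\item[(a)] If $T$ has a branch, then there is a chain of moves $\pi_1=(0),\pi_2,\dots$ with $|\pi_j|\to\infty$ whose indicator function $x$ satisfies $\ell_s(x)=0$ for all $s$.
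\item[(b)] If $T$ is well-founded, $x$ decays on levels, and $\ell_s(x)=0$ whenever $\wt(s)\geq j$, then $x_s=0$ whenever $\wt(s)\geq j$.
\end{itemize}
\end{lem}

\begin{proof} For a branch $(\beta_1,\beta_2,\dots)$, take the chain of all sequences $(\beta_1,\dots,\beta_{k-1},i)$ with $k\geq 1$ and $0\leq i\leq\beta_k$. If $s$ is in the chain, then exactly one of $s^+$ and $s0$ is, and when it is $s0$ we have $s\in T$. If $s$ is not in the chain, then neither is $s^+$ or $s0$. This proves (a).

For (b), suppose that $x_s\neq0$ and $\wt(s)\geq j$. The values of $x$ along $s,s^+,s^{++},\dots$ tend to zero, so some $u$ in this list has $x_u\neq x_{u^+}$. From $\ell_u(x)=0$ we get $u\in T$ and $x_{u0}\neq0$. Starting again from $u0$ gives an element of $T$ that extends $u$ by one term. Continuing in this way produces a branch, a contradiction.
\end{proof}

We now store the unknowns $x_s$ as the digits of a real number. Membership in a group $G(q)$ is a tail condition, so we must also exclude the numbers that have only finitely many nonzero digits. That is the purpose of the integers $R_j$ below.

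\begin{thm}\label{t.arith} There is a continuous map $T\mapsto q(T)$ from trees to sequences of positive integers such that $G(q(T))=\Z$ if and only if $T$ is well-founded.
\end{thm}

\begin{proof} List $\mathcal S$ in order of nondecreasing weight. Write $<$ for this order and $s^*$ for the successor of $s$. Put
\[ m_s=2^{|s|+1}\geq 4,\qquad A_s=\prod_{u<s}m_u,\qquad t_s=\sum_u \frac{1}{A_{u^*}}, \]
where the last sum is over the chain of moves from $(0)$ to $s$. Then $0<t_s<1$. Define
\[ E_s=A_s-A_{s^+}-2\cdot\one_T(s)A_{s0},\qquad R_j=1-\sum_{\wt(s)=j}\lfloor m_st_s\rfloor A_s. \]
Each $E_s$ is negative, and $R_j$ is odd for $j\geq2$. Let $q(T)$ list the positive integers
\[ A_s\ \ (s\in\mathcal S),\qquad l|E_s|\ \ (s\in\mathcal S,\ 1\leq l\leq m_s),\qquad |R_j|\ \ (j\geq2), \]
using an enumeration of the indices that does not depend on $T$. Each term depends on at most one value of $\one_T$, so $q(T)$ is continuous in $T$.

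For $t\in\R$, let $\theta_s\in[-1/2,1/2)$ be congruent to $A_st$ modulo one. Since $A_{s^*}=m_sA_s$, there are integers $x_s$ with
\begin{equation}\label{e.digit} m_s\theta_s=x_s+\theta_{s^*}. \end{equation}
The number $\eta_s=\theta_s-\theta_{s^+}-2\cdot\one_T(s)\theta_{s0}$ is congruent to $E_st$. Because $m_{s^+}=m_s$ and $m_{s0}=2m_s$, we have
\begin{equation}\label{e.eta} m_s\eta_s=\ell_s(x)+\theta_{s^*}-\theta_{(s^+)^*}-\one_T(s)\theta_{(s0)^*}. \end{equation}

Suppose that $T$ is well-founded and $t\in G(q(T))$. Then $\theta_s\to0$, so $x$ decays on levels by \eqref{e.digit}. For all but finitely many $s$ we have $|\eta_s|<1/4$ and $\|l\eta_s\|<1/4$ for $1\leq l\leq m_s$. Induction on $l$ then gives $|m_s\eta_s|<1/4$. By \eqref{e.eta}, the integer $\ell_s(x)$ vanishes for all but finitely many $s$. By Lemma \ref{l.tree}(b), so does $x_s$. Now \eqref{e.digit} gives $|\theta_{s^*}|\geq4|\theta_s|$ for all large $s$, which forces $\theta_s=0$ for those $s$. Hence $R_jt\equiv t$ for large $j$. Since $\|R_jt\|\to0$, we get $t\in\Z$.

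Suppose instead that $T$ has a branch. Take the chain $\pi_j$ of Lemma \ref{l.tree}(a), so that $\wt(\pi_j)=j$, and set
\begin{equation}\label{e.t} t=\sum_{j\geq1}\frac1{A_{\pi_j^*}}=\lim_{j\to\infty}t_{\pi_j}\in(0,1/3]. \end{equation}
Then $\theta_s=\sum_{\pi_i\geq s}A_s/A_{\pi_i^*}$, and the integers $x_s$ in \eqref{e.digit} are the values of the indicator function of the chain.

The numbers $\varepsilon_j=1/m_{\pi_j}$ are nonincreasing and tend to zero. We have $A_s/A_{\pi_i^*}\leq4^{-k}\varepsilon_i$, where $k$ counts the $u$ with $s\leq u<\pi_i$. As $s\leq\pi_i$ runs over the elements of weight $j$, the values of $k$ are distinct and at least $i-j$. Therefore
\begin{equation}\label{e.sum} \sum_{\wt(s)=j}\theta_s\leq\sum_{i\geq j}\frac43\,4^{j-i}\varepsilon_i\leq2\varepsilon_j. \end{equation}
So $\theta_s\to0$. Since $\ell_s(x)=0$, \eqref{e.eta} gives $m_s\eta_s\to0$. This takes care of the terms $A_s$ and $l|E_s|$. Finally, \eqref{e.digit} and \eqref{e.sum} give
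\[ R_jt\equiv t-\sum_{\wt(s)=j}\frac{\lfloor m_st_s\rfloor}{m_s}(x_s+\theta_{s^*})=t-t_{\pi_j}+O(\varepsilon_j), \]
which tends to zero. Thus $t\in G(q(T))\setminus\Z$.
\end{proof}

\section{Centralizers on Basins of Sinks}

We record how a symmetry is determined by its behavior at fixed points. The spectrum of a fixed point $x$ of $f$ is the set of eigenvalues of $D_xf$. If $gf=f'g$ for $C^1$ diffeomorphisms $f,f',g$, then by the chain rule $g(x)$ is a fixed point of $f'$ with the same spectrum. In particular, an element of the centralizer fixes any fixed point whose spectrum is shared by no other. As in \cite{BF}, this is how we keep symmetries from permuting fixed points.

Near a sink that it fixes, a symmetry is controlled by the following lemma, which goes back to Kopell \cite{Kop}.

\begin{lem}\label{l.linear} Let $g$ be a germ of a $C^1$ diffeomorphism of $\R^d$ that fixes $0$ and commutes with a linear contraction $A$.
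\begin{itemize}
\item[(a)] If $A$ is a multiple of the identity, then $g$ is linear.
\item[(b)] If $g$ is $C^\infty$ and $A(y,u)=(e^{-\sigma}y,e^{-\kappa}u)$ on $\R^{d-1}\times\R$, with $\sigma/\kappa$ irrational, then $g(y,u)=(Ly,\mu u)$ for an invertible matrix $L$ and a number $\mu\neq0$.
\end{itemize}
\end{lem}

\begin{proof} The derivative $D_0g$ commutes with $A$. So $R=g-D_0g$ satisfies $R=A^{-n}RA^n$ on a small ball for all $n\geq0$. In case (a), the right side tends to zero because $R(x)=o(|x|)$.

In case (b), a nonzero Taylor term of $R$ of degree $i$ in $y$ and $j$ in $u$ would give $i\sigma+j\kappa\in\{\sigma,\kappa\}$ with $i+j\geq2$. This is impossible, so $R$ vanishes to infinite order, and again $A^{-n}RA^n\to0$. The map $D_0g$ preserves the two eigenspaces of $A$.
\end{proof}

If two maps commute with $f$ on the basin of a sink and agree near the sink, then they agree on the whole basin, because $g=f^{-n}gf^n$. We use this without further comment.

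A function or vector field is called flat at a point if it vanishes there to infinite order. The next lemma lets us place basins where we want them.

\begin{lem}\label{l.slow} Let $V$ be an open subset of a closed manifold $N$, let $Y$ be a $C^\infty$ vector field on $V$, and let $K\subset V$ be compact. There is a positive $C^\infty$ function $\rho$ on $V$, equal to $1$ near $K$, such that $\rho Y$, extended by zero, is $C^\infty$ on $N$ and flat on $N\setminus V$.
\end{lem}

\begin{proof} Take a locally finite partition of unity $(\psi_j)_{j\geq0}$ on $V$, with compact supports and with $\psi_0=1$ near $K$. Put $\rho=\psi_0+\sum_{j\geq1}\delta_j\psi_j$, where $\delta_j>0$ and $\delta_j\|\psi_jY\|_{C^j}\leq2^{-j}$.
\end{proof}

Suppose that $V$ is identified with $\R^k$, that $Y=-y\partial_y$, and that $K=\{0\}$. Then $\rho Y$ is complete and $V$ is the basin of its sink. Transporting the coordinate near the sink by the flow gives a new diffeomorphism $V\to\R^k$ in which $\rho Y$ equals $-y\partial_y$. We call it a \emph{linear coordinate}. A complete field $\xi(z)\partial_z$ on an open interval, with a single zero $o$ and $\xi'(o)=-1$, also has a $C^\infty$ linear coordinate, namely
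\[ u(z)=(z-o)\exp\int_o^z\Big(-\frac1{\xi(\zeta)}-\frac1{\zeta-o}\Big)d\zeta. \]

For $d\geq2$ we fix an open dense set $U\subset M$ and identify it with $\R^d$ by a diffeomorphism. The complement of the cut locus of a point will do. The set $M\setminus U$ is connected, since it is the decreasing intersection of the closures of the connected sets $\{|x|>n\}$. After deleting a closed half-line from $U$ and identifying what remains with $\R^d$, we may assume that $M\setminus U$ has more than one point. It then has no isolated points.

\section{Conjugated Flow Approach}

Throughout this section $r$ is finite. We build one flow $\phi^t$ on $M$ whose time-one map has no other relevant symmetries. We then conjugate it so that exactly the times in $G(q)$ remain $C^r$.

For $d\geq2$, let $P\subset\R^d$ be the set of unit vectors in the directions $\mathbf e_j$, $1\leq j\leq d$, and $\mathbf e_j+c\,\mathbf e_{j+1}$, $1\leq j<d$, $c\in\{1,2,8\}$, where the $\mathbf e_j$ form the standard basis.

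\begin{cla}\label{c.rays} An invertible linear map that permutes the rays through the points of $P$ is a positive multiple of the identity.
\end{cla}

\begin{proof} The rays generate the positive orthant, so the map permutes its edges. The two-dimensional faces that contain further rays are those spanned by consecutive basis vectors. Hence the map either preserves each edge or reverses their order. From one such face to its image, it changes the slope $c$ to $kc$ in the first case and to $k/c$ in the second, for a constant $k>0$. The set $\{1,2,8\}$ is preserved only in the first case, with $k=1$.
\end{proof}

We start from a $C^\infty$ vector field $Y$ on $M$, a sink $o$, and a point $p$ with $Y(p)\neq0$. For $d\geq2$, let $o$ be the origin of $U$ and pick $p\in P$. By Lemma \ref{l.slow} we can take $Y$ to be flat on $M\setminus U$ and on $P\setminus\{p\}$, and elsewhere a positive multiple of $-x\partial_x$, with the multiple equal to $1$ near $o$. For $d=1$, let $Y$ have exactly two zeros $o$ and $o'$, near which it equals $-x\partial_x$ and $x\partial_x$ in suitable charts. Let $p$ be any third point.

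Choose a small chart $x=(z,y)\in\R\times\R^{d-1}$ centered at $p$ in which $Y=\partial_z$, and put $\mathbf e=(1,0)$. In this chart, $\|\cdot\|_{C^k}$ is the largest supremum of a partial derivative of order at most $k$. Take a locally finite smooth partition of unity $(\psi_n)_{n\geq0}$ on $M\setminus\{p\}$ in which every $\psi_n$ vanishes near $p$. We require that for $n\geq1$ the supports lie in the chart and shrink to $p$, and that $\psi_n=1$ on some closed ball $Q_n$.

For $n\geq1$ choose a smooth $\chi_n$ with values in $[0,1]$, and $\delta_n>0$, so that $\chi_n=1$ on a ball of radius $\delta_n$ and the $3\delta_n$-neighborhood of its support lies in $Q_n$. Then choose $v_n>0$ with
\begin{equation}\label{e.v} nv_n\leq\delta_n,\qquad v_n\|\chi_n\|_{C^r}\leq2^{-r-n},\qquad v_n\|\psi_n\|_{C^n}\leq2^{-n}. \end{equation}
The vector field $X=(\psi_0+\sum_{n\geq1}v_n\psi_n)Y$ is $C^\infty$, is flat at $p$, and equals $v_n\partial_z$ on $Q_n$. Let $\phi^t$ be its flow. The fixed points of $\phi^1$ are the zeros of $X$.

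\begin{lem}\label{l.model} Let $g$ be a homeomorphism of $M$ that commutes with $\phi^1$. Suppose that $g$ fixes $o$ and is a $C^1$ diffeomorphism near it, and that the same holds at $o'$ when $d=1$. Then $g=\phi^t$ for some $t\in\R$.
\end{lem}

\begin{proof} By Lemma \ref{l.linear}(a), $g$ is linear near $o$.

Suppose that $d\geq2$. The isolated fixed points of $\phi^1$ are $o$ and the points of $P$, so $g(P)=P$. A point near $o$ has a backward orbit converging to a point of $P$ exactly when it lies on one of the open rays through $P$. By Claim \ref{c.rays}, $g=\phi^t$ near $o$ for some $t$. The basin of $o$ is $U$ with finitely many half-lines removed. It is dense, so $g=\phi^t$ on $M$.

Suppose that $d=1$. Then $g$ also fixes the only remaining fixed point $p$, so it preserves orientation. Hence $g=\phi^t$ on the basin of $o$. In the same way, $g=\phi^{t'}$ on the basin of $o'$ for $\phi^{-1}$. These two basins overlap and cover $M\setminus\{p\}$. So $t=t'$ and $g=\phi^t$.
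\end{proof}

Now fix a sequence $q$ of positive integers. For use in Section 7 we also allow a sequence $\alpha=(\alpha_n)$ of real phases. Put
\[ \lambda_n=\frac{2\pi q_n}{v_n},\qquad w^\alpha_n(x)=\tfrac14\lambda_n^{-r}\chi_n(x)\sin(\lambda_nz+2\pi\alpha_n). \]
We have $\lambda_n^{-1}\leq v_n\leq1$. By the Leibniz rule and \eqref{e.v}, every partial derivative of $w_n^\alpha$ of order at most $r$, other than $\partial_z^r$, is bounded by $2^{-n-2}$. For the remaining one,
\begin{equation}\label{e.top} \big|\partial_z^rw^\alpha_n-\tfrac14\chi_n\sin^{(r)}(\lambda_nz+2\pi\alpha_n)\big|\leq2^{-n-2}. \end{equation}
In particular, $\|w_n^\alpha\|_{C^r}\leq1/2$.

Define $h_\alpha(x)=x+w_n^\alpha(x)\mathbf e$ on each $Q_n$, and $h_\alpha(x)=x$ elsewhere. This is a homeomorphism of $M$ and a $C^\infty$ diffeomorphism of $M\setminus\{p\}$. The $C^r$ norms of $h_\alpha^{\pm1}$ on $Q_n$ are bounded independently of $n$, $q$, and $\alpha$.

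\begin{lem}\label{l.times} The homeomorphism $g=h_{\alpha'}\phi^th_\alpha^{-1}$ belongs to $\Diff^r(M)$ if and only if $\|q_nt+\alpha_n'-\alpha_n\|\to0$. In that case $D_pg$ is the identity.
\end{lem}

\begin{proof} Only the behavior near $p$ is in question. Let $Q_n'$ be the closed $\delta_n$-neighborhood of the support of $\chi_n$. It is invariant under $h_\alpha$. For $n\geq|t|$, the map $\phi^t$ is translation by $tv_n\mathbf e$ on $Q_n'$, and the function
\[ F_n(x)=w_n^{\alpha'}(x+tv_n\mathbf e)-w_n^\alpha(x) \]
is supported in $Q_n'$. For $x\in Q_n'$ we find $g(h_\alpha x)-\phi^t(h_\alpha x)=F_n(x)\mathbf e$. Near $p$ and outside the sets $Q_n'$ we have $g=\phi^t$. Thus, near $p$,
\begin{equation}\label{e.series} g=\phi^t+\sum_{n\geq|t|}(F_n\circ h_\alpha^{-1})\,\mathbf e. \end{equation}

The translation by $tv_n\mathbf e$ adds $2\pi q_nt$ to $\lambda_nz$, and changes $\chi_n$ by at most $|t|2^{-n}$. The ball on which $\chi_n=1$ contains a full period of the sine. So \eqref{e.top} and the bounds before it give
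\begin{equation}\label{e.norm} \Big|\,\|F_n\|_{C^r}-\tfrac12|\sin\pi(q_nt+\alpha_n'-\alpha_n)|\,\Big|\leq(1+|t|)2^{-n}. \end{equation}
Moreover, $\|F_n\circ h_\alpha^{-1}\|_{C^r}$ and $\|F_n\|_{C^r}$ are comparable, with uniform constants.

Suppose that $\|q_nt+\alpha_n'-\alpha_n\|\to0$. The terms of the series in \eqref{e.series} have disjoint supports and tend to zero in $C^r$. So the series converges in $C^r$, and $g$ is $C^r$ with $D_pg=D_p\phi^t=I$. The same argument applies to $g^{-1}=h_\alpha\phi^{-t}h_{\alpha'}^{-1}$.

Conversely, suppose that $g$ is $C^r$. The $r$-jet of $g-\phi^t$ vanishes on the boundary of $Q_n$ for large $n$, and hence at $p$. By continuity it tends to zero uniformly on $Q_n$ as $n\to\infty$. So $\|F_n\|_{C^r}\to0$, and \eqref{e.norm} gives the conclusion.
\end{proof}

Taking $t=1$ and $\alpha'=\alpha$ shows that $f_{q,\alpha}=h_\alpha\phi^1h_\alpha^{-1}$ is a $C^r$ diffeomorphism. We can now list all the conjugacies between these maps.

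\begin{thm}\label{t.flow} The $g\in\Diff^r(M)$ with $gf_{q,0}=f_{q,\alpha}g$ are exactly the maps $h_\alpha\phi^th_0^{-1}$ for which $\|q_nt+\alpha_n\|\to0$.
\end{thm}

\begin{proof} For both $f_{q,0}$ and $f_{q,\alpha}$, the spectrum is $\{e^{-1}\}$ at $o$, $\{e\}$ at $o'$ when $d=1$, and $\{1\}$ at every other fixed point. So $g$ fixes $o$, and also $o'$ when $d=1$. The maps $h_0$ and $h_\alpha$ are the identity near these points. Hence Lemma \ref{l.model} applies to $h_\alpha^{-1}gh_0$, and $g=h_\alpha\phi^th_0^{-1}$ for some $t$. Lemma \ref{l.times} says which $t$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.real}] Put $f_q=f_{q,0}$. By Theorem \ref{t.flow}, the injective homomorphism $t\mapsto h_0\phi^th_0^{-1}$ maps $G(q)$ onto $Z^r(f_q)$. For $t=1$, formula \eqref{e.series} holds on every $Q_n'$, and $f_q=\phi^1$ elsewhere. The flow does not depend on $q$. The $n$th term of the series depends only on $q_n$, and by \eqref{e.norm} its $C^r$ norm is $O(2^{-n})$, uniformly in $q$. So $f_q$ is continuous in $q$.
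\end{proof}

\section{Grid Approach}

The oscillations of Section 4 are tuned to one finite $r$. For $r=\infty$ and $d\geq2$ we instead build the equations $\ell_s(x)=0$ directly into the dynamics. A symmetry will have one real parameter in each row of a grid. Its continuity along a column will impose an equation, and its smoothness will impose decay on levels.

List $\mathcal S$ as $s_1,s_2,\dots$, and write $x_n=x_{s_n}$ and $k_n=|s_n|$. For a tree $T$, define $a_{in}\in\{0,\pm1\}$ by
\[ \ell_{s_i}(x)=\sum_{n\geq1}a_{in}x_n\quad(i\geq1),\qquad a_{0n}=0. \]
For each $i$, the nonzero $a_{in}$ have $n$ in a set $N_i$ of at most three indices that does not depend on $T$.

Identify $U\setminus\{0\}$ with $\Sigma\times\R$, where $\Sigma=S^{d-1}$, and let $z$ be the second coordinate. For $i\geq0$, let $U_i$ be the set of points of $\Sigma$ whose projection to the first coordinate plane is nonzero and has argument in $(2^{-i}\pi,2^{1-i}\pi)$. These sets are disjoint and diffeomorphic to $\R^{d-1}$. Their union is dense, and consecutive ones have intersecting closures. By Section 3 there are $C^\infty$ vector fields $Y_i$ on $\Sigma$, flat off $U_i$, with $Y_i=-y\partial_y$ in a linear coordinate $y$ on $U_i$.

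Put $z_n=1-2^{-n}$ and
\[ I_-=(-\infty,0),\qquad I_n=(z_{n-1},z_n)\quad(n\geq1),\qquad I_+=(1,\infty). \]
The letter $\nu$ will stand for any of the indices $-,1,2,\dots,+$. We call $C_{i\nu}=U_i\times I_\nu$ the cell in column $i$ and row $\nu$. The union of the cells is dense in $M$. We now make four choices, none of which depends on $T$.

\medskip
\noindent\emph{Vertical fields.} Let $o_-=-1$, let $o_+=2$, and let $o_n$ be the midpoint of $I_n$. Take $C^\infty$ functions $\xi_\nu$ on $\R$ that vanish off $I_\nu$, vanish in $I_\nu$ only at $o_\nu$, and equal $-(z-o_\nu)$ near $o_\nu$. By the proof of Lemma \ref{l.slow}, with a partition of unity depending only on $z$, we may assume that $\xi_\pm\partial_z$ extends to a $C^\infty$ field on $M$ that is flat off $\Sigma\times I_\pm$.

Choose rationals $c_n>0$ with $c_n(\|\xi_n\|_{C^{k_n}}+1)\leq2^{-n}$. Add to $\xi_n$ the function $c_n^{-1}(z-o_n)^{k_n+1}$, cut off to a short interval about $o_n$. The $C^{k_n}$ norm of this addition tends to zero with the length of the interval. So, without creating new zeros, we can arrange that
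\begin{equation}\label{e.xi} c_n\|\xi_n\|_{C^{k_n}}\leq2^{-n} \end{equation}
and that, near $o_n$,
\begin{equation}\label{e.jet} \xi_n(z)=-(z-o_n)+c_n^{-1}(z-o_n)^{k_n+1}. \end{equation}
Let $u$ be a linear coordinate for $\xi_\nu\partial_z$ on $I_\nu$. On $I_\pm$ we orient it so that $u\to+\infty$ at the finite endpoint.

\medskip
\noindent\emph{Vertical rates.} Choose rationals $0<\tau_n<2^{-n}$ so that the numbers $\kappa_n=\tau_nc_n$ strictly decrease and $\kappa_n\|\xi_n\|_{C^n}\leq2^{-n}$. Put $\kappa_-=1$ and $\kappa_+=2$. The $\kappa_\nu$ are then distinct rationals.

\medskip
\noindent\emph{Horizontal rates.} Let $b_n:\R\to[0,1]$ be $C^\infty$, equal to $0$ near $(-\infty,o_n]$ and to $1$ near $[z_n,\infty)$. Let $\chi(z)$ be $C^\infty$ with compact support and equal to $1$ on $[-2,3]$. Choose $\epsilon_i>0$ so that $1,\epsilon_0,\epsilon_1,\dots$ are linearly independent over $\mathbb Q$, and so that the fields $\epsilon_i\chi Y_i$ and $\epsilon_i\chi b_nY_i$, $n\in N_i$, have $C^i$ norm at most $2^{-i}$.

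\medskip
\noindent\emph{A perturbation in the end rows.} Let $\gamma:\R\to\R^{d-1}$ be a $C^\infty$ map that is nonzero exactly on $(1,2)$ and whose values span $\R^{d-1}$. Let $\vartheta$ be a compactly supported $C^\infty$ function on $\R^{d-1}$ with $\vartheta(0)=1$. Define
\[ K(y,u)=(y+\omega_i\vartheta(y)\gamma(u),\,u) \]
on the cells $C_{i\pm}$, and let $K$ be the identity elsewhere. We take $\omega_i>0$ tending to zero so fast that $K\in\Diff^\infty(M)$.

\medskip
For a sequence $x$, put $B_i(x,z)=\sum_na_{in}x_nb_n(z)$. With $\tau=(\tau_n)$, define
\[ X_T=\sum_\nu\kappa_\nu\xi_\nu\partial_z+\chi(z)\sum_{i\geq0}\epsilon_i\big(1+B_i(\tau,z)\big)Y_i,\qquad f_T=K\circ\exp X_T, \]
where $\exp$ denotes the time-one map. Both series converge in $C^\infty$, uniformly in $T$, and each term depends on at most one value of $\one_T$. So $T\mapsto f_T$ is a continuous map into $\Diff^\infty(M)$.

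Set $\sigma_{i\nu}=\epsilon_i(1+B_i(\tau,o_\nu))$, which is a positive rational multiple of $\epsilon_i$. Near the point $(y,u)=(0,0)$ of $C_{i\nu}$ we have
\begin{equation}\label{e.sink} f_T(y,u)=(e^{-\sigma_{i\nu}}y,\,e^{-\kappa_\nu}u). \end{equation}
Each cell is invariant, and $f_T$ multiplies $u$ by $e^{-\kappa_\nu}$ on all of it. So this point is a sink whose basin is $C_{i\nu}$. On a cell $C_{in}$ we have
\begin{equation}\label{e.cell} X_T=\tau_nX_{in}+\sigma_{in}Y_i,\qquad\text{where } X_{in}=c_n\xi_n\partial_z+\epsilon_ia_{in}b_n(z)Y_i. \end{equation}
The fields $X_{in}$ and $Y_i$ commute, and both are invariant under invertible linear maps of the coordinate $y$.

\begin{lem}\label{l.branch} If $T$ has a branch, then $Z^\infty(f_T)$ is not trivial.
\end{lem}

\begin{proof} Let $x$ be the solution given by Lemma \ref{l.tree}(a), and put
\[ W=\sum_{n\geq1}x_nc_n\xi_n\partial_z+\sum_{i\geq0}\epsilon_iB_i(x,z)Y_i. \]
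For each $k$, only finitely many $n$ have $x_n\neq0$ and $k_n<k$. So the first series converges in $C^\infty$ by \eqref{e.xi}. The function $B_i(x,z)$ vanishes for $z\leq0$, and also for $z\geq1$ because $x$ solves the equations. Hence $B_i=\chi B_i$, and the second series converges in $C^\infty$ too. Thus $W$ is a nonzero $C^\infty$ vector field supported in $\Sigma\times[0,1]$.

On $C_{in}$, the field $W$ is a combination of $X_{in}$ and $Y_i$ with constant coefficients. By \eqref{e.cell} and the density of the cells, $W$ commutes with $X_T$. Its support is disjoint from that of $K$, so its flow commutes with $f_T$. This flow is the identity on the end rows, where no nonzero power of $f_T$ is the identity.
\end{proof}

For the converse we analyze an arbitrary $g\in Z^\infty(f_T)$. The first step uses the distinct spectra.

\begin{lem}\label{l.cells} The map $g$ preserves every cell. There are matrices $L_{i\nu}$ and numbers $\mu_\nu\neq0$ such that $g(y,u)=(L_{i\nu}y,\mu_\nu u)$ near the sink of $C_{i\nu}$, and $g$ multiplies $u$ by $\mu_\nu$ on all of $C_{i\nu}$.
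\end{lem}

\begin{proof} Since the cells are basins with dense union, $f_T$ has no sinks other than those in \eqref{e.sink}. Of the two exponents there, $\kappa_\nu$ is rational and determines $\nu$, while $\sigma_{i\nu}$ is irrational and determines $i$. So distinct sinks have distinct spectra. Hence $g$ fixes each sink and preserves its basin.

By Lemma \ref{l.linear}(b), $g(y,u)=(L_{i\nu}y,\mu_{i\nu}u)$ near the sink. From $g=f_T^{-j}gf_T^j$ we see that $g$ multiplies $u$ by $\mu_{i\nu}$ on the cell, and by continuity on $\overline{U_i}\times I_\nu$. Consecutive closures intersect, so $\mu_{i\nu}$ does not depend on $i$.
\end{proof}

A perturbation inside a fundamental domain is the classical way to destroy the flow through a diffeomorphism (see \cite{Kop,PY}). The map $K$ does this in the two end rows.

\begin{lem}\label{l.ends} There are integers $m_-$ and $m_+$ such that $g=f_T^{m_\pm}$ on $C_{i\pm}$ for all $i$.
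\end{lem}

\begin{proof} Fix one of the cells $C_{i\pm}$, and write $\sigma,\kappa,L,\mu$ for its constants. Let $p$ be the point on its boundary with $y=0$ and with $z$ the finite endpoint of $I_\pm$. It is a fixed point with spectrum $\{e^{-\sigma},1\}$. Every other fixed point on the boundary lies in $\partial U_i\times\R$ or outside $\Sigma\times\R$. There the second series in $X_T$ is flat and $K$ is tangent to the identity, so the spectrum is contained in $\{e^{-\kappa},1\}$. Hence $g(p)=p$, and $g$ preserves the set $\Gamma$ of points of the cell whose backward orbits converge to $p$.

On $\{u\geq0\}$, the map $\exp X_T$ is given by the right side of \eqref{e.sink}. A backward orbit therefore converges to $p$ exactly when it ends up in $\{y=0,\ u>2\}$. Since $e^\kappa>2$, the intervals $e^{-j\kappa}[1,2]$ are disjoint, and an orbit is moved by $K$ at most once. It follows that $\Gamma$ is the graph over $u>0$ of
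\[ \widehat\gamma(u)=\omega_i\sum_{j\geq0}e^{-j\sigma}\gamma(e^{j\kappa}u). \]

Because $g$ preserves $\Gamma$, we have $\mu>0$ and $L\widehat\gamma(u)=\widehat\gamma(\mu u)$ for small $u>0$. The function $\widehat\gamma$ is nonzero exactly on the intervals $e^{-j\kappa}(1,2)$, so $\mu=e^{-m\kappa}$ for an integer $m$. Then $L\widehat\gamma(u)=e^{-m\sigma}\widehat\gamma(u)$ for small $u$. These values of $\widehat\gamma$ span $\R^{d-1}$, so $L=e^{-m\sigma}I$. Thus $g=f_T^m$ near the sink, and hence on the cell. By Lemma \ref{l.cells}, $m$ does not depend on $i$.
\end{proof}

With both end rows under control, we can read the equations off the columns.

\begin{thm}\label{t.grid} The centralizer $Z^\infty(f_T)$ is trivial if and only if $T$ is well-founded.
\end{thm}

\begin{proof} One direction is Lemma \ref{l.branch}. For the other, let $T$ be well-founded and $g\in Z^\infty(f_T)$. After composing with a power of $f_T$, we may assume that $m_-=0$. We must show that $g$ is the identity.

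We define real numbers $x_1,x_2,\dots$ inductively so that, for all $i$ and all $y\in U_i$,
\begin{equation}\label{e.edge} g(y,z_n)=\Big(\exp\Big(-\epsilon_i\sum_{j\leq n}a_{ij}x_j\Big)y,\ z_n\Big). \end{equation}
For $n=0$ this holds because $m_-=0$. Suppose that it holds for $n-1$. Then $g$ preserves the lower edge $U_i\times\{z_{n-1}\}$ of $C_{in}$, so $\mu_n>0$. Define $x_n$ by $\mu_n=e^{-c_nx_n}$. The map $L_{in}\circ\exp(x_nX_{in})$, with $L_{in}$ acting on the coordinate $y$, commutes with $f_T$ on $C_{in}$ by \eqref{e.cell}. It agrees with $g$ near the sink, where $b_n=0$. Hence
\begin{equation}\label{e.g} g=L_{in}\circ\exp(x_nX_{in})\quad\text{on } C_{in}. \end{equation}
As $z\to z_{n-1}$, the first component of this map tends to $L_{in}y$. So $L_{in}$ is the scalar in \eqref{e.edge} for $n-1$. As $z\to z_n$, where $b_n=1$, it tends to $e^{-\epsilon_ia_{in}x_n}L_{in}y$. This gives \eqref{e.edge} for $n$.

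Now let $n\to\infty$ in \eqref{e.edge}, and compare with $g(y,1)=f_T^{m_+}(y,1)$. We obtain
\[ \epsilon_i\sum_na_{in}x_n=m_+\sigma_{i+}\qquad(i\geq0). \]
The column $i=0$ gives $m_+=0$. The other columns then give $\ell_s(x)=0$ for all $s$.

It remains to see that $x$ decays on levels. Fix $y\in U_0$, and let $\zeta(z)$ be the second coordinate of $g(y,z)$. This is a $C^\infty$ function with $\zeta(z)=z$ for $z\geq1$. So every derivative of $\zeta(z)-z$ tends to zero as $z\to1$. On $I_n$, the map $\zeta$ is the time-$t_n$ map of $\xi_n\partial_z$, where $t_n=c_nx_n$. Integrating \eqref{e.jet} gives, with $k=k_n$,
\[ \zeta(o_n+v)=o_n+e^{-t_n}v+\frac{e^{-t_n}(1-e^{-kt_n})}{kc_n}\,v^{k+1}+O(v^{k+2}). \]
The linear coefficient shows that $t_n\to0$. As $n\to\infty$ with $k_n=k$ fixed, the coefficient of $v^{k+1}$ is therefore $x_n(1+o(1))$. It must tend to zero, so $x$ decays on levels.

By Lemma \ref{l.tree}(b), $x=0$. By \eqref{e.edge} and \eqref{e.g}, $g$ is the identity on every cell, and hence on $M$.
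\end{proof}

\section{Proof of Main Theorem}

The set of pairs $(f,g)$ with $fg=gf$ and $g\neq f^m$ for all $m\in\Z$ is a $G_\delta$ subset of $\Diff^r(M)\times\Diff^r(M)$. Its projection to the first factor is the complement of $\mathcal T^r(M)$. Hence $\mathcal T^r(M)$ is coanalytic.

By Theorem \ref{t.wf}, it is complete as soon as there is a continuous map $\mathrm{Tr}\to\Diff^r(M)$ under which the preimage of $\mathcal T^r(M)$ is the set of well-founded trees. For finite $r$, take $T\mapsto f_{q(T)}$. By Theorem \ref{t.real}, the centralizer of $f_{q(T)}$ is trivial exactly when $G(q(T))=\Z$. By Theorem \ref{t.arith}, this happens exactly when $T$ is well-founded. The same two theorems give continuity. For $r=\infty$ and $d\geq2$, take $T\mapsto f_T$ and apply Theorem \ref{t.grid}. This proves Theorem \ref{t.main}. \qed

\section{Reach and Limits of the Two Approaches}

We first give two more uses of the conjugated flow. In both, $r$ is finite and $M$ is arbitrary.

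\begin{ex}{\rm Every nonzero countable torsion-free abelian group $H$ is isomorphic to $Z^r(f)$ for some $f\in\Diff^r(M)$. Indeed, $H$ embeds in the rational vector space $H\otimes\mathbb Q$, and so in $\R$, and after scaling its image contains $\Z$. B\'ir\'o, Deshouillers, and S\'os \cite{BDS} proved that every countable subgroup of $\R/\Z$ equals $G(q)/\Z$ for some sequence $q$ of positive integers. So $H\cong G(q)$, and Theorem \ref{t.real} applies.
}\end{ex}

\begin{ex}{\rm The set of conjugate pairs in the group $\Diff^r(M)$ is not Borel. To see this, keep the notation of Theorem \ref{t.arith}. Let $q$ be obtained by interleaving $q(T)$ with the positive integers
\[ J_j=\tfrac12\sum_{\wt(s)=j}m_sA_s\qquad(j\geq1). \]
Let $\alpha_n$ be $1/2$ at the new terms and $0$ at the old ones. The pair $(f_{q,0},f_{q,\alpha})$ is continuous in $T$, by the argument given for Theorem \ref{t.real}. By Theorem \ref{t.flow}, its members are conjugate exactly when some $t\in G(q(T))$ has $\|J_jt+1/2\|\to0$.

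If $T$ is well-founded, then such a $t$ would be an integer, which is impossible. If $T$ has a branch, then the number $t$ in \eqref{e.t} satisfies
\[ J_jt\equiv\tfrac12\sum_{\wt(s)=j}(x_s+\theta_{s^*})=\tfrac12+O(\varepsilon_j) \]
by \eqref{e.digit} and \eqref{e.sum}. So the two maps are conjugate exactly when $T$ has a branch.
}\end{ex}

The symmetries produced in Section 4 are $C^r$, and the construction gives no further regularity. The next result shows that this cannot be avoided. No Borel family of diffeomorphisms can have trivial $C^r$ centralizer at the well-founded trees and a $C^{r+1}$ symmetry, other than a power, at all the remaining trees.

\begin{thm}\label{t.sep} For finite $r$ there is a Borel set $\mathcal B\subset\Diff^r(M)$ containing $\mathcal T^r(M)$ such that every $C^{r+1}$ diffeomorphism commuting with some $f\in\mathcal B$ is a power of $f$.
\end{thm}

\begin{proof} By the Arzel\`a--Ascoli theorem, $\Diff^{r+1}(M)$ is covered by countably many compact subsets $K_j$ of $\Diff^r(M)$. Let $\mathcal F_{j,m}$ be the set of $f$ that commute with some $g\in K_j\setminus\{f^{-m},\dots,f^m\}$. It is the projection of an $F_\sigma$ set along a compact factor, so it is $F_\sigma$. Let $\mathcal B$ be the complement of $\bigcup_j\bigcap_m\mathcal F_{j,m}$. If $f\in\mathcal B$, then every element of $Z^r(f)\cap K_j$ is a power of $f$, for every $j$.

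If $f\in\mathcal T^r(M)$, then $Z^r(f)$ is a countable closed subgroup of a Polish group, and so is discrete by the Baire category theorem. It meets each $K_j$ in finitely many powers of $f$. Hence $f\in\mathcal B$.
\end{proof}

Finally, the passage from countable to uncountable groups of symmetries was also necessary.

\begin{ex}{\rm Let $\mathcal U$ be a Borel set of diffeomorphisms that all have countable centralizer. The neighborhoods of hyperbolic toral automorphisms used in \cite{BF} are of this kind. Over $\mathcal U$, the $G_\delta$ set of pairs in Section 6 has countable fibers. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, a Borel set with countable fibers has a Borel projection. So $\mathcal T^r(M)\cap\mathcal U$ is Borel.
}\end{ex}

\end{document}
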